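\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\CP{\mathbb{CP}}
\def\dd{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\Proj}{\operatorname{Proj}}

\numberwithin{equation}{section}

\begin{document}

\title[Saturation of the Jacobian ideal]{Terao's conjecture for real line arrangements with three heavy points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For line arrangements, Terao's conjecture says that the intersection lattice decides whether the Jacobian ideal is saturated. We prove this, and the analogous statement for nearly free arrangements, for every real arrangement with at most three points of multiplicity greater than three. For complex arrangements of this kind, we bound the failure of the generalized Terao conjecture by the number of roots of unity in a field of definition.
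\end{abstract}

\maketitle

\section{Introduction}

Let $S=\CC[z_1,z_2,z_3]$ and let $\A$ be an arrangement of $n$ lines in $\CP^2$. Choose a linear form $\alpha_H$ for each $H\in\A$, and let $J(Q)$ be the Jacobian ideal of $Q=\prod_{H\in\A}\alpha_H$. Wakefield and Yoshinaga \cite{WY} showed that the saturation $\Sat(J(Q))$ determines an essential arrangement, and hence its intersection lattice $L(\A)$. In the other direction, one asks what $L(\A)$ knows about $J(Q)$. Put
$$
\nu(\A)=\max_k\ \dim\big(\Sat(J(Q))/J(Q)\big)_k .
$$
The arrangement is \emph{free} if $\nu(\A)=0$ and \emph{nearly free} if $\nu(\A)=1$. Terao's conjecture \cite[Conjecture 4.138]{OT} says that freeness depends only on $L(\A)$. The generalized Terao conjecture \cite{DP} says the same of the number $\nu(\A)$.

Call an intersection point \emph{heavy} if at least four lines of $\A$ pass through it. Our main result is the following.

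\begin{theorem}\label{main}
Let $\A$ be a real line arrangement with at most three heavy points, and let $\A'$ be a complex line arrangement with $L(\A')\cong L(\A)$. Then $\A'$ is free if and only if $\A$ is free, and $\A'$ is nearly free if and only if $\A$ is nearly free.
\end{theorem}

There is no restriction on the number of lines or on the multiplicities of the heavy points. In particular the theorem applies to all real \emph{triangular} arrangements, those in which every line passes through one of three given non-collinear points. For these it answers the question of Marchesi and Vall\`es \cite[Section 7]{MV}, whether freeness survives the passage to an arrangement with the same lattice defined by roots of unity.

Theorem \ref{main} is the case $m=2$ of a statement over any field of definition. Let $g(\A)\ge 0$ be the difference between the two entries of the generic splitting type of the bundle of logarithmic vector fields; a definition is given in Section 2. If $\A$ is free with exponents $(1,d_1,d_2)$ and $d_1\le d_2$, then $g(\A)=d_2-d_1$.

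\begin{theorem}\label{general}
Let $F\subset\CC$ be a field containing exactly $m<\infty$ roots of unity. Let $L$ be the lattice of a line arrangement over $F$ with at most three heavy points. Suppose that $\A_1$ and $\A_2$ are complex line arrangements with lattice $L$ and that $\nu(\A_1)<\nu(\A_2)$. Then
$$
g(\A_1)<g(\A_2)\le m .
$$
If $g(\A_2)=m$, then $m^2$ divides $\nu(\A_2)$.
\end{theorem}

Every complex arrangement is defined over a finitely generated field, so it has such an $m$. The theorem implies Terao's conjecture for these lattices whenever $d_2-d_1\ge m-2$ (Corollary \ref{cor:terao}).

Over $\CC$, Terao's conjecture has recently been proved for at most $16$ lines \cite{AS} and for $17$ lines \cite{MSS}. It is also known when some line has many intersection points \cite{Ab, WYu}, or when some point has large multiplicity \cite{Di2}. On the negative side, Tsujie \cite{Ts} found a counterexample over $\mathbb{F}_{121}$. Anghel, Anghel and Stan \cite{AAS} disproved the generalized conjecture over $\CC$, using triangular arrangements with exactly three heavy points. Theorem \ref{general} shows that roots of unity are what limits such examples. The examples show in turn that our bound is sharp up to a factor of two (Example \ref{ex:aas}).

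The proof has two steps. In Section 2 we show that a jump of $\nu$ yields a subarrangement in which every line contains a heavy point and has few intersection points. This step combines known ideas: deletion arguments from \cite{Ab, ADS}, and a special case of the Camacho--Sad formula \cite{CS} that is closely related to the results of \cite{WYu} on multiarrangements. In Section 3 we show that such a subarrangement is very restricted. We order the parameters of its lines modulo roots of unity, and compare the highest line of one pencil with the lowest line of another. This is modelled on the usual proof of $|U+V|\ge|U|+|V|-1$ in an ordered group.

We do not settle Terao's conjecture in characteristic zero, and we do not settle it for all complex triangular arrangements. The case $m\ge4$, $d_2-d_1<m-2$ remains open, and Example \ref{ex:nine} shows why our method stops there.

\section{Jacobian relations of low degree}

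For an intersection point $X$ of $\A$, let $\mu(X)$ be the number of lines through $X$ minus one. For $H\in\A$, let $n_H$ be the number of intersection points on $H$. Put
$$
b(\A)=\sum_X\mu(X)-(n-1).
$$
The Jacobian scheme $\Proj S/J(Q)$ has degree $\tau=\sum_X\mu(X)^2$. Counting pairs of lines gives $\sum_X\mu(X)(\mu(X)+1)=n(n-1)$, so $b(\A)=(n-1)^2-\tau$.

Let $D(\A)$ be the module of derivations $\theta$ of $S$ with $\theta(\alpha_H)\in S\alpha_H$ for all $H\in\A$, graded by the degree of the coefficients. It is the direct sum of $S\theta_E$, where $\theta_E$ is the Euler derivation, and the module of relations among the partial derivatives of $Q$. Let $r(\A)$ be the least degree of a homogeneous element of $D(\A)\setminus S\theta_E$, and set
$$
\kappa(\A)=\min\Big\{r(\A),\Big\lfloor\frac{n-1}{2}\Big\rfloor\Big\},
\qquad g(\A)=n-1-2\kappa(\A).
$$
We have $r(\A)=0$ exactly when $\A$ is a \emph{pencil}, that is, when all its lines have a common point. In that case $g(\A)=n-1$.

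We use the formula $\nu(\A)=(n-1)^2-\tau-\kappa(\A)(n-1-\kappa(\A))$ of Dimca \cite[Theorem 1.2]{Di}; see also \cite[Section 1]{AAS}. It can be written as
\begin{equation}\label{eq:nu}
\nu(\A)=b(\A)-\frac{(n-1)^2-g(\A)^2}{4}.
\end{equation}
Hence two arrangements with the same lattice satisfy
\begin{equation}\label{eq:diff}
\nu(\A_2)-\nu(\A_1)=\frac{g(\A_2)^2-g(\A_1)^2}{4},
\qquad g(\A_1)\equiv g(\A_2)\pmod 2 .
\end{equation}

Multiplication by $\alpha_H$ maps $D(\A\setminus\{H\})\setminus S\theta_E$ into $D(\A)\setminus S\theta_E$. Therefore $\kappa(\A)\le\kappa(\A\setminus\{H\})+1$, which means that
\begin{equation}\label{eq:del}
g(\A\setminus\{H\})\le g(\A)+1 .
\end{equation}

We say that $\theta\in D(\A)$ is \emph{radial along} $H\in\A$ if there is an $f\in S$ such that $\alpha_H$ divides every coefficient of $\theta-f\theta_E$.

\begin{lemma}\label{line}
Let $\theta\in D(\A)\setminus S\theta_E$ be homogeneous of degree $s$, and let $H\in\A$.
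\begin{enumerate}
\item If $\theta$ is radial along $H$, then $D(\A\setminus\{H\})\setminus S\theta_E$ contains a homogeneous element of degree $s-1$.
\item If $\theta$ is not radial along $H$, then $n_H\le s+1$. If moreover $s\ge1$ and $n_H=s+1$, then $H$ contains a double point of $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\theta-f\theta_E=\alpha_H\theta'$ with $f$ and $\theta'$ homogeneous. Then $\theta'\notin S\theta_E$. For $H'\ne H$ in $\A$, the form $\alpha_{H'}$ divides $\alpha_H\theta'(\alpha_{H'})$, and hence divides $\theta'(\alpha_{H'})$.

(2) Choose coordinates so that $H=\{z_2=0\}$ and $(1:0:0)$ is not an intersection point. In the chart $z_3=1$, with $x=z_1$ and $y=z_2$, the derivation $\theta-\theta(z_3)\theta_E$ gives a vector field
$$
\xi=p(x,y)\,\dd_x+y\,q(x,y)\,\dd_y,\qquad
p=\theta(z_1)-x\,\theta(z_3),\quad q=\frac{\theta(z_2)}{z_2}-\theta(z_3).
$$
It is tangent to all lines of $\A$, so it vanishes at every intersection point in the chart. The polynomial $p(x,0)$ has degree at most $s+1$, and it is nonzero because $\theta$ is not radial along $H$. Hence $n_H\le s+1$.

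Suppose that $n_H=s+1\ge2$ and that $H$ contains no double point. Let $c$ be the coefficient of $z_1^s$ in $\theta(z_3)$. The coefficient of $x^{s+1}$ in $p(x,0)$ is $-c$. Since $p(x,0)$ has $s+1$ roots, $c\ne0$.

At an intersection point on $H$, the linear part of $\xi$ is a triangular matrix with diagonal entries $\dd p/\dd x$ and $q$. It preserves at least three directions, so it is scalar. Thus the polynomial
$$
\frac{\dd p}{\dd x}(x,0)-q(x,0),
$$
which has degree at most $s$, has $s+1$ roots. But its coefficient of $x^s$ is $-(s+1)c+c=-sc\neq0$, a contradiction.
\end{proof}

The next lemma converts a jump of $\nu$ into a condition on the lattice.

\begin{lemma}\label{core}
Suppose that $L(\A_1)\cong L(\A_2)$ and $g(\A_1)<g(\A_2)$. Then there is a subarrangement $\B\subset\A_2$, obtained by deleting $k\ge0$ lines, with the following properties.
\begin{enumerate}
\item $\B$ is not a pencil.
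\item Every line of $\B$ contains a heavy point of $\B$.
\item Every line of $\B$ satisfies $2n_H\le|\B|+1-\gamma$, where $n_H$ is computed in $\B$ and $\gamma=g(\A_2)+k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:diff} we have $g(\A_2)\ge2$, so $\kappa(\A_2)=r(\A_2)$. Start with a homogeneous $\theta\in D(\A_2)\setminus S\theta_E$ of this degree. As long as $\theta$ is radial along some line, delete that line and replace $\theta$ by the derivation given by Lemma \ref{line}(1).

The degree drops at each step, so the process stops, say after $k$ steps. We obtain a subarrangement $\B$ and a derivation $\theta\in D(\B)\setminus S\theta_E$ of degree $s=r(\A_2)-k$ which is radial along no line of $\B$. Note that
$$
|\B|-1-2s=g(\A_2)+k=\gamma .
$$

Let $\B_1\subset\A_1$ correspond to $\B$. By \eqref{eq:del},
$$
g(\B_1)\le g(\A_1)+k<\gamma\le|\B|-1 .
$$
So $\B_1$ is not a pencil, and neither is $\B$. This proves (1) and shows that $s\ge1$.

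Lemma \ref{line}(2) gives $n_H\le s+1$ for all $H\in\B$, which is (3).

Finally, suppose that $H\in\B$ contains no heavy point of $\B$. Then
$$
2s+2\le|\B|-1=\sum_{X\in H}\mu(X)\le 2n_H\le 2s+2 .
$$
Hence $n_H=s+1$ and every intersection point on $H$ is a triple point. This contradicts Lemma \ref{line}(2), and (2) follows.
\end{proof}

\section{Three pencils of lines}

In this section we study arrangements that satisfy the conclusions of Lemma \ref{core} and have at most three heavy points. We begin with the underlying statement about groups.

Let $G$ be a finitely generated abelian group, written additively, and let $K$ be its torsion subgroup. Let $U,V,W$ be finite nonempty subsets of $G$. For $u\in U$ put
$$
V_u=\{v\in V\mid -u-v\in W\},\qquad W_u=\{w\in W\mid -u-w\in V\}.
$$
Then $W_u=-u-V_u$, and we write $t(u)=|V_u|=|W_u|$. We use the same notation with the roles of $U$, $V$ and $W$ permuted.

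\begin{lemma}\label{group}
There are $u\in U$ and $v\in V$ with $t(u)+t(v)\le|W|+|K|$. If
$$
t(u)+t(v)\ge|W|+|K|,\quad t(v)+t(w)\ge|U|+|K|,\quad t(w)+t(u)\ge|V|+|K|
$$
for all $u\in U$, $v\in V$ and $w\in W$, then $U$, $V$ and $W$ are unions of cosets of $K$.
\end{lemma}

\begin{proof}
Make the free abelian group $G/K$ into a totally ordered group, and let $\pi\colon G\to G/K$ be the projection. Choose $u\in U$ with $\pi(u)$ maximal and $v\in V$ with $\pi(v)$ minimal. Put $\lambda=-\pi(u)-\pi(v)$, and let $W_{\le}$, $W_{=}$ and $W_{\ge}$ be the subsets of $W$ on which $\pi\le\lambda$, $\pi=\lambda$ and $\pi\ge\lambda$.

By the choice of $v$ we have $W_u\subset W_\le$, and by the choice of $u$ we have $W_v\subset W_\ge$. Therefore
$$
t(u)+t(v)\le|W_\le|+|W_\ge|=|W|+|W_=|\le|W|+|K| .
$$
This proves the first statement.

Now assume the three inequalities. Then equality holds above for every such choice of $u$ and $v$, so
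$$
W_u=W_\le,\qquad W_v=W_\ge,\qquad W_==-u-v+K .
$$
From $W_=\subset W_v$ we get $u+K\subset U$, and from $W_=\subset W_u$ we get $v+K\subset V$.

For $\zeta\in K$, the element $u+\zeta$ also maximizes $\pi$ on $U$, so $W_{u+\zeta}=W_\le$. The same argument with $V$ and $W$ exchanged shows that $V_{u+\zeta}$ does not depend on $\zeta$. Hence
$$
W_\le=W_{u+\zeta}=-u-\zeta-V_u\qquad\text{for all }\zeta\in K,
$$
and $W_\le$ is stable under $K$.

Similarly $W_{v+\zeta}=W_\ge$ for all $\zeta\in K$. The argument with $U$ and $W$ exchanged shows that $U_{v+\zeta}$ does not depend on $\zeta$. So $W_\ge=-v-\zeta-U_v$ is stable under $K$ as well. Thus $W$ is a union of cosets of $K$, and by symmetry so are $U$ and $V$.
\end{proof}

\begin{lemma}\label{pencils}
Let $F\subset\CC$ be a field with exactly $m<\infty$ roots of unity. Let $\B$ be an arrangement of $n$ lines over $F$ which is not a pencil, has at most three heavy points, and has a heavy point on every line. Suppose that $\gamma\ge2$ and that
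\begin{equation}\label{eq:few}
2n_H\le n+1-\gamma\qquad\text{for all }H\in\B .
\end{equation}
Then $\B$ has three heavy points, they are not collinear, and $\gamma\le m$. If $\gamma=m$, then
$$
b(\B)-\frac{(n-1)^2-m^2}{4}
$$
is an integer divisible by $m^2$.
\end{lemma}

\begin{proof}
The heavy points are defined over $F$, and there are at least two of them because $\B$ is not a pencil. By \eqref{eq:few}, any two lines of $\B$ satisfy
\begin{equation}\label{eq:pair}
n_H+n_{H'}\le n+1-\gamma\le n-1 .
\end{equation}

\emph{Two heavy points.} Let $a_1$ and $a_2$ be the numbers of lines through the first and the second point, not counting the line joining them. Then $n\le a_1+a_2+1$. A line of the first kind has $a_2+1$ intersection points, and a line of the second kind has $a_1+1$. The sum is at least $n+1$, contrary to \eqref{eq:pair}.

\emph{Three collinear heavy points.} Send the line through them to infinity. In suitable affine coordinates the remaining lines of $\B$ are
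$$
x=u\ \ (u\in U),\qquad y=v\ \ (v\in V),\qquad x+y=-w\ \ (w\in W)
$$
for finite nonempty sets $U,V,W\subset F$, and $n\le|U|+|V|+|W|+1$. Three lines, one of each kind, are concurrent exactly when $u+v+w=0$. Writing $n_u$ for the number of intersection points on the line with parameter $u$, we have
$$
n_u=1+|V|+|W|-t(u),\qquad n_v=1+|U|+|W|-t(v).
$$
The additive group generated by the parameters is torsion-free. So Lemma \ref{group} gives $u$ and $v$ with $n_u+n_v\ge|U|+|V|+|W|+1\ge n$, again contrary to \eqref{eq:pair}.

\emph{Three non-collinear heavy points.} Take them as the coordinate points. Let $\varepsilon_i=1$ if the line $z_i=0$ belongs to $\B$, and let $\varepsilon_i=0$ otherwise. The remaining lines are
\begin{equation}\label{eq:UVW}
z_2=uz_3\ \ (u\in U),\qquad z_3=vz_1\ \ (v\in V),\qquad z_1=wz_2\ \ (w\in W)
\end{equation}
for finite nonempty sets $U,V,W\subset F^*$. Three lines, one of each kind, are concurrent exactly when $uvw=1$.

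Let $G\subset F^*$ be generated by $U$, $V$, $W$ and the roots of unity of $F$. Its torsion subgroup $K$ has order $m$. With $\sigma=|U|+|V|+|W|$ we have $n=\sigma+\varepsilon_1+\varepsilon_2+\varepsilon_3$ and
$$
n_u=1+\varepsilon_1+|V|+|W|-t(u),\qquad n_v=1+\varepsilon_2+|U|+|W|-t(v).
$$
So $n_u+n_v=n+2-\varepsilon_3+|W|-t(u)-t(v)$, and \eqref{eq:pair} gives
\begin{equation}\label{eq:key}
t(u)+t(v)\ge|W|+\gamma+1-\varepsilon_3\qquad\text{for all }u\in U,\ v\in V.
\end{equation}
Lemma \ref{group} now shows that $\gamma\le m-1+\varepsilon_3\le m$.

Suppose that $\gamma=m$. Then $\varepsilon_3=1$, and by symmetry $\varepsilon_1=\varepsilon_2=1$, so $n=\sigma+3$. By \eqref{eq:key} and its permutations, the second part of Lemma \ref{group} applies. Hence $U$, $V$ and $W$ are unions of cosets of $K$. It follows that $m$ divides $|U|$, $|V|$, $|W|$ and every $t(u)$, and that $m^2$ divides
$$
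T=\#\{(u,v,w)\in U\times V\times W\mid uvw=1\}.
$$

Take $u$ and $v$ as in the first part of Lemma \ref{group}. They give equality in \eqref{eq:key}, and hence in \eqref{eq:few}. Thus $2n_u=n+1-m$, which says that
$$
\sigma-m=2\rho,\qquad\text{where }\rho=|V|+|W|-t(u)\text{ is divisible by }m .
$$

It remains to compute $b(\B)$. Put $e=|U||V|+|V||W|+|W||U|$. In the sum $\sum_X\mu(X)$, the coordinate points contribute $\sigma+3$, the other points on the coordinate lines contribute $\sigma$, and the remaining points contribute $e-T$. So $b(\B)=\sigma+1+e-T$, and
$$
b(\B)-\frac{(\sigma+2)^2-m^2}{4}=e-T-\rho(\rho+m).
$$
Each term on the right is divisible by $m^2$.
\end{proof}

\section{Recovering freeness from the lattice}

\begin{proof}[Proof of Theorem \ref{general}]
By \eqref{eq:diff} we have $g(\A_1)<g(\A_2)$. Let $\B$, $k$ and $\gamma=g(\A_2)+k$ be as in Lemma \ref{core}. Since a heavy point of $\B$ is a heavy point of $\A_2$, the arrangement $\B$ has at most three heavy points.

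The three properties in Lemma \ref{core} depend only on the lattice. They therefore also hold for the corresponding subarrangement of a realization of $L$ over $F$. Lemma \ref{pencils} gives
$$
g(\A_2)+k\le m .
$$
If $g(\A_2)=m$, then $k=0$ and $\B=\A_2$. By \eqref{eq:nu}, the number in the last statement of Lemma \ref{pencils} is then $\nu(\A_2)$, so $m^2$ divides $\nu(\A_2)$.
\end{proof}

\begin{corollary}\label{cor:terao}
Let $L$ and $m$ be as in Theorem \ref{general}. Suppose that some complex arrangement with lattice $L$ is free with exponents $(1,d_1,d_2)$, where $d_2-d_1\ge m-2$. Then every complex arrangement with lattice $L$ is free.
\end{corollary}

\begin{proof}
Let $\A_1$ be the free arrangement, and suppose that $\A_2$ has lattice $L$ and is not free. By \eqref{eq:diff} and Theorem \ref{general},
$$
m\le g(\A_1)+2\le g(\A_2)\le m .
$$
So $g(\A_1)=m-2$ and $g(\A_2)=m$. Then \eqref{eq:diff} gives $\nu(\A_2)=m-1$. This is not divisible by $m^2$, since $m\ge2$.
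\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $F=\RR$, so that $m=2$. Let $\A_1$ and $\A_2$ be any two complex arrangements with lattice $L(\A)$, and suppose that $\nu(\A_1)<\nu(\A_2)$. By Theorem \ref{general} and \eqref{eq:diff} we have $g(\A_1)=0$, $g(\A_2)=2$ and
$$
\nu(\A_1)=4j-1,\qquad \nu(\A_2)=4j
$$
for some integer $j\ge1$. Consequently, if one complex arrangement with lattice $L(\A)$ has $\nu\le2$, then all of them have the same $\nu$. The theorem consists of the cases $\nu=0$ and $\nu=1$.
\end{proof}

\begin{remark}
The first conclusion of Lemma \ref{pencils} does not involve $m$. Hence $\nu(\A)$ is determined by $L(\A)$ for every complex arrangement with at most two heavy points, or with exactly three collinear ones.
\end{remark}

\begin{example}\label{ex:aas}
For each $k\ge2$, \cite[Theorem 1.2]{AAS} gives triangular arrangements $\A_1$ and $\A_2$ with the same lattice and three heavy points, such that $g(\A_1)\le1$ and $g(\A_2)=k$. One can choose $\A_1$ to be defined over $\QQ(e^{\pi i/k})$, which has $m=2k$ roots of unity. So the bound in Theorem \ref{general} cannot be lowered below $m/2$, and over every field with $m\ge4$ there is such a lattice on which $\nu$ is not constant. For $k=2$ these arrangements have $21$ lines, with $\nu(\A_1)=3$ and $\nu(\A_2)=4$. We do not know whether a jump from $4j-1$ to $4j$ can occur for a real lattice with three heavy points.
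\end{example}

\begin{example}\label{ex:nine}
Let $\zeta=e^{2\pi i/9}$. Let $\A$ consist of the three coordinate lines and the lines \eqref{eq:UVW} with
$$
U=V=\{\zeta^j\mid j=2,4,5,6,7,8\},\qquad W=\{\zeta^j\mid j=0,3,5,6,7,8\}.
$$
The omitted exponents form the sets $\{0,1,3\}$, $\{0,1,3\}$ and $\{1,2,4\}$. Modulo $9$, the sumset of any two of these is the negative of the complement of the third. By inclusion and exclusion, $t\ge4$ on $U$, $V$ and $W$, and $T=27$. So $n=21$, $b(\A)=100$, and $n_H\le10$ for every line.

The derivation $\theta=\sum_i z_i^{10}\,\dd/\dd z_i$ lies in $D(\A)$. Suppose that $\theta'\in D(\A)$ is homogeneous of degree at most $9$. The determinant of the coefficients of $\theta_E,\theta,\theta'$ is divisible by $Q$ and has degree at most $20$, so it vanishes. Hence $\theta_E\wedge\theta'$ is a rational multiple of $\theta_E\wedge\theta$. The coefficients $z_iz_j(z_j^9-z_i^9)$ of the latter have no common factor, so comparing degrees gives $\theta'\in S\theta_E$.

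Thus $r(\A)=10$, and $\A$ is free by \eqref{eq:nu}. Yet $\A$ satisfies all three conclusions of Lemma \ref{core} with $\gamma=2$. So counting intersection points on lines cannot by itself prove Terao's conjecture for all complex triangular arrangements.
\end{example}

\end{document}
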